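\documentclass[onecolumn]{IEEEtran}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,stmaryrd,cite}

\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\Nn}{\mathbb{N}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}
\title{Typical flags of finite vector spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
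Vigneaux proved an asymptotic equipartition property for a particular process of random subspaces of $\Ff_q^n$: if $\epsilon$ avoids a countable set, the smallest set of probability at least $1-\epsilon$ has $q^{n\Delta+o(n)}$ elements, for an integer $\Delta$. We extend this theorem to every $\epsilon$, to flags of any fixed length, and to every source of nested flags that is invariant under the general linear groups. We also sharpen the estimate to a polynomial in $q^n$ of degree $\Delta$, with explicit leading coefficient. For Vigneaux's process, and for a $q$-multinomial generalization that we construct, the number of elements is eventually determined with an error smaller than one. We then drop invariance. If the type of the flag has limiting proportions $P$, about $n^2H_2(P)/4$ digits suffice to encode it, where $H_2$ is the quadratic entropy. This is half of what the count of flags suggests, and it is sharp. For memoryless sources we find the size of the optimal code up to a bounded factor.
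\end{abstract}

\section{Introduction}

\subsection{Typical sequences and typical subspaces}

This paper determines how many flags of finite vector spaces are needed to account for most of the output of a random source. If the source emits a message $M_n$ at time $n$, and $\epsilon\in(0,1)$, the quantity of interest is
\begin{equation}
s(n,\epsilon):=\min\{\,|B| : \Pp(M_n\in B)\geq 1-\epsilon\,\}.
\end{equation}
When $M_n$ is a word of $n$ independent letters with law $P=(p_1,\dots,p_m)$, the asymptotic equipartition property (AEP) gives $\frac1n\ln s(n,\epsilon)\to H_1(P):=-\sum_a p_a\ln p_a$ \cite{shannon}. The same entropy is the growth rate of the multinomial coefficients.

The $q$-multinomial coefficients count flags of subspaces of $\Ff_q^n$. Vigneaux \cite{vigneaux} showed that they grow like $q^{n^2H_2(P)/2}$, where $H_2(P):=1-\sum_a p_a^2$ is the quadratic entropy, and he proposed an information theory whose messages are flags. For messages consisting of one subspace he built a source, the \emph{Grassmannian process}. Its codimension has a limiting law. If $\Delta$ is the quantile of this law at $p_\epsilon:=1-\epsilon$, his main theorem \cite[Th.~2]{vigneaux} says that the subspaces of codimension at most $\Delta$ are typical and that
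\begin{equation}\label{eq:old}
s(n,\epsilon)=q^{n\Delta+o(n)},
\end{equation}
provided that the quantile function is continuous at $p_\epsilon$. At the remaining values of $\epsilon$, the rate is only located between $\Delta-1$ and $\Delta+1$ \cite[Rem.~1]{vigneaux}. No source of longer flags is given.

The closest later work that we know is by Leal, Sun and Vigneaux \cite{lsv}. They obtain entropies from the flags attached to the other classical groups, and they discuss typicality for laws defined separately for each $n$. They describe the theory of flag-valued sources as largely undeveloped, and leave open the construction of such sources with prescribed marginals. In a different line of research, Gnedin and Olshanski \cite{go1,go2} had classified the random subspaces and flags that are invariant under the infinite general linear group. Their classification is the starting point of our first result.

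\subsection{Equipartition for sources of flags}

We call \emph{flag source} a sequence of random flags $F_n$ in $\Ff_q^n$, of a fixed length $m$, such that $F_{n+1}\cap\Ff_q^n=F_n$. This condition says that a longer message extends a shorter one. The source is \emph{invariant} if flags with the same dimensions are equally probable. The Grassmannian process is an example with $m=2$, and Section~\ref{sec:qmult} generalizes it to every $m$.

In an invariant source, the codimension of the first nonzero space of $F_n$ converges to a finite random variable $D$. Let $\Delta$ be the quantile of $D$ at $p_\epsilon$. Our main result, Theorem~\ref{thm:main}, contains the following statement.

\textit{For every invariant flag source and every $\epsilon\in(0,1)$, there is a polynomial $\Pi_\epsilon$ of degree $\Delta$, with an explicit leading coefficient $C_\epsilon>0$, such that
\begin{equation}
s(n,\epsilon)=\Pi_\epsilon(q^n)+O\big(1+q^{n\Delta}\,\Pp(D>n/2)\big).
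\end{equation}
In particular, $s(n,\epsilon)\sim C_\epsilon q^{n\Delta}$ if $\Delta\geq1$. If all the exponential moments of $D$ are finite, as for the Grassmannian process, then $|s(n,\epsilon)-\Pi_\epsilon(q^n)-\frac12|\leq\frac12+O(q^{-n})$.}

Thus invariance always leads to codes of length $O(n)$, and $H_2$ is only evaluated near its zeros. Our other two theorems concern sources whose successive quotients have dimensions $nP+o(n)$, for an arbitrary law $P$. Theorem~\ref{thm:half} shows that all of them satisfy $\log_q s(n,\epsilon)\leq n^2H_2(P)/4+o(n^2)$, and that equality and an AEP hold when the flag is enlarged uniformly at each step. For memoryless sources, Theorem~\ref{thm:memoryless} gives all the unbounded terms of $\log_q s(n,\epsilon)$. It is a counterpart of Strassen's expansion for words \cite{strassen,kv}. The quadratic entropy appears in it at order $n^2$ and Shannon entropy at order $n$. Table~\ref{table} summarizes these results.

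\begin{table}[!t]
\caption{Size of the smallest set of probability at least $1-\epsilon$.}\label{table}
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|}
\hline
\textbf{Source} & \textbf{Values of $\epsilon$} & \textbf{Estimate of $s(n,\epsilon)$} & \textbf{Reference}\\\hline
Grassmannian ($m=2$) & all but countably many & $q^{n\Delta+o(n)}$ & \cite{vigneaux}\\\hline
Invariant & all & $(C_\epsilon+o(1))q^{n\Delta}+O(1)$ & Theorem~\ref{thm:main}\\\hline
$q$-multinomial (includes Grassmannian) & all & error smaller than $1$ & Corollary~\ref{cor}\\\hline
Limiting proportions $P$ & all & at most $q^{n^2H_2(P)/4+o(n^2)}$ & Theorem~\ref{thm:half}\\\hline
Memoryless & all & up to a bounded factor & Theorem~\ref{thm:memoryless}\\\hline
\end{tabular}
\end{table}

\subsection{Notation}

The prime power $q$ and the integer $m\geq2$ are fixed, and $0\in\Nn$. We identify $\Ff_q^n$ with the vectors of $\Ff_q^{n+1}$ whose last coordinate vanishes. The integers from $a$ to $b$ form the set $\llbracket a,b\rrbracket$, and $[\,\cdot\,]$ is the indicator of a condition. We write $(x;y)_n:=\prod_{j=0}^{n-1}(1-xy^j)$ and $\beta_n:=(q^{-1};q^{-1})_n$; the numbers $\beta_n$ decrease to $\beta_\infty>0$. Inequalities between vectors are coordinatewise. The standard normal distribution function is $\Phi$. Implied constants may depend on $q$, $m$, $\epsilon$ and the source, but never on $n$ or on the flag.

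\section{Flags and words}

We collect here the counting facts used later. Section~\ref{sec:types} groups the flags by their dimensions, and Section~\ref{sec:dilations} by the history of these dimensions.

\subsection{Types}\label{sec:types}

Let $\Fl(n)$ be the set of flags $f=(v_1\subset\dots\subset v_m=\Ff_q^n)$, where equalities are allowed. Set $r_a:=\dim v_a$ and $r_0:=0$. The \emph{type} of $f$ is the vector $k$ with coordinates $k_a:=r_a-r_{a-1}$. The flags of type $k$ form an orbit of $GL_n(\Ff_q)$, called a \emph{class}, whose cardinality is
\begin{equation}\label{eq:class}
\qbinom{n}{k_1,\dots,k_m}=\frac{\prod_{j=1}^n(q^j-1)}{\prod_a\prod_{j=1}^{k_a}(q^j-1)}
=\frac{\beta_n}{\beta_{k_1}\cdots\beta_{k_m}}\,q^{n^2H_2(k/n)/2}.
\end{equation}

A \emph{limit type} is a vector $\ell=(0,\dots,0,\infty,\ell_{a+1},\dots,\ell_m)$, with $\infty$ in some position $a=a(\ell)\in\llbracket1,m\rrbracket$ and $\ell_b\in\Nn$ for $b>a$. Its \emph{depth} is $|\ell|:=\sum_{b>a}\ell_b$. There are finitely many limit types of each depth. For $n\geq|\ell|$, let $\ell[n]$ be the type obtained on replacing $\infty$ by $n-|\ell|$. By \eqref{eq:class}, its class has $N_\ell(q^n)$ elements, where
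\begin{equation}\label{eq:N}
N_\ell(x):=\gamma(\ell)\prod_{j=0}^{|\ell|-1}(x-q^j),\qquad
\gamma(\ell):=q^{-\binom{|\ell|}{2}}\prod_{b>a(\ell)}\prod_{j=1}^{\ell_b}\frac1{q^j-1}.
\end{equation}

\subsection{Dilations and inversions}\label{sec:dilations}

A flag $f'\in\Fl(n+1)$ is a \emph{dilation} of $f\in\Fl(n)$ if $f'\cap\Ff_q^n=f$, the intersection being taken space by space. It is an \emph{$a$-dilation} if its type is obtained from that of $f$ by adding $1$ to $k_a$.

\begin{lemma}\label{lem:dil}
Every dilation of $f$ is an $a$-dilation for some $a$, and $f$ has exactly $q^{n-r_a}$ $a$-dilations.
\end{lemma}
\begin{IEEEproof}
Let $a$ be the first index with $v'_a\not\subset\Ff_q^n$, and choose $u\in v'_a$ with last coordinate $1$. Then $v'_b=v_b$ for $b<a$, and $v'_b=v_b+\langle u\rangle$ for $b\geq a$. Conversely, these formulas define an $a$-dilation for each of the $q^n$ vectors $u$ with last coordinate $1$. Two vectors give the same flag if and only if their difference lies in $v_a$.
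\end{IEEEproof}

The \emph{word} of $f\in\Fl(n)$ is the sequence $x\in\llbracket1,m\rrbracket^n$ such that $f\cap\Ff_q^j$ is an $x_j$-dilation of $f\cap\Ff_q^{j-1}$. The letter $a$ occurs $k_a$ times in it, so $n-r_a$ is the number of letters greater than $a$. By induction,
\begin{equation}\label{eq:cell}
|\{f\in\Fl(n): f\text{ has word }x\}|=q^{\inv(x)},\qquad \inv(x):=\sum_{i<j}[x_i>x_j].
\end{equation}
This is the classical decomposition into Schubert cells, which also underlies \cite{go1,go2}.

\begin{lemma}\label{lem:inv}
Let $P$ be a law on $\llbracket1,m\rrbracket$ and $x$ a word of length $n$. Let $k^{(j)}$ be the vector of letter counts of $x_1,\dots,x_j$, and $\xi_j:=\|k^{(j)}-jP\|_1$. Then
\begin{equation}
\Big|\inv(x)-\frac{n(n-1)}4H_2(P)\Big|\leq n\xi_n+2\sum_{j<n}\xi_j.
\end{equation}
\end{lemma}
\begin{IEEEproof}
We have $\inv(x)=\sum_{j}\sum_{b>x_j}k_b^{(j-1)}$. Replacing $k_b^{(j-1)}$ by $(j-1)p_b$ costs at most $\sum_{j<n}\xi_j$. With $\pi_a:=\sum_{b>a}p_b\leq 1$, the result is
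\[
\sum_a\pi_a\sum_{j=1}^n(j-1)[x_j=a]=\sum_a\pi_a\Big((n-1)k^{(n)}_a-\sum_{j<n}k_a^{(j)}\Big).
\]
The same replacement in the right-hand side costs at most $n\xi_n+\sum_{j<n}\xi_j$. It leaves $\binom n2\sum_a\pi_ap_a$, and $\sum_a\pi_ap_a=H_2(P)/2$.
\end{IEEEproof}

\section{Dynamical models}

Section~\ref{sec:sources} defines the sources that we study. Section~\ref{sec:qmult} extends the Grassmannian process to flags, and Section~\ref{sec:asymp} describes the long-time behavior of all invariant sources.

\subsection{Flag sources}\label{sec:sources}

\begin{definition}
A \emph{flag source} is a process $\{F_n\}_{n\in\Nn}$, with $F_n\in\Fl(n)$, such that $F_{n+1}$ is always a dilation of $F_n$. We denote by $\Pp_n$ the law of $F_n$, by $K_n$ its type, and by $(X_1,\dots,X_n)$ its word. The source
\begin{enumerate}
\item is \emph{invariant} if $\Pp_n(f)$ depends only on the type of $f$;
\item has \emph{uniform dilations} if $\Pp_n(f)$ depends only on the word of $f$;
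\item is \emph{memoryless} with law $P$ if it has uniform dilations and the letters $X_j$ are independent with law $P$.
\end{enumerate}
\end{definition}

Every process of letters drives a source with uniform dilations: draw the letters first, and then choose each $F_{n}$ uniformly among the $X_{n}$-dilations of $F_{n-1}$. By \eqref{eq:cell}, the \emph{information content} $I_n:=-\log_q\Pp_n(F_n)$ of such a source is
\begin{equation}\label{eq:info}
I_n=\inv(X_1,\dots,X_n)+J_n,
\end{equation}
where $q^{-J_n}$ is the probability of the observed word.

\subsection{A flag-valued process with $q$-multinomial law}\label{sec:qmult}

\begin{definition}[$q$-multinomial process]
Fix $\theta_2,\dots,\theta_m>0$ and put $\theta_1:=0$. Given $F_n$, with dimensions $r_1,\dots,r_m$, draw a letter $a$ with probability
\begin{equation}\label{eq:trans}
\frac1{1+\theta_aq^{r_a}}\prod_{b>a}\frac{\theta_bq^{r_b}}{1+\theta_bq^{r_b}},
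\end{equation}
and let $F_{n+1}$ be a uniformly chosen $a$-dilation of $F_n$.
\end{definition}

The numbers \eqref{eq:trans} add up to one, since they describe a descent from $m$ that stops at $b$ with probability $1/(1+\theta_bq^{r_b})$. For $m=2$, the first space grows with probability $\theta_2q^n/(1+\theta_2q^n)$. This is the Grassmannian process with parameter $\theta=\theta_2$.

\begin{proposition}\label{prop:qmult}
The $q$-multinomial process is invariant. If $f\in\Fl(n)$ has type $k$, then
\begin{align}
\Pp_n(f)&=\prod_{b=2}^m\frac{\theta_b^{r_{b-1}}q^{\binom{r_{b-1}}2}}{(-\theta_b;q)_{r_b}},\label{eq:lawflag}\\
\Pp(K_n=k)&=\frac{\beta_n}{\beta_{k_1}}\prod_{b=2}^m\frac{\theta_b^{-k_b}q^{-\binom{k_b}2}}{\beta_{k_b}\,(-\theta_b^{-1};q^{-1})_{r_b}}.\label{eq:lawtype}
\end{align}
\end{proposition}
\begin{IEEEproof}
Both sides of \eqref{eq:lawflag} equal $1$ for $n=0$. An $a$-dilation increases $r_b$ by one for each $b\geq a$, so it multiplies the right-hand side by
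\[
\prod_{b>a}\theta_bq^{r_{b-1}}\Big/\prod_{b\geq a}(1+\theta_bq^{r_b}).
\]
Since $\sum_{b>a}(r_b-r_{b-1})=n-r_a$, this factor is \eqref{eq:trans} divided by the number of $a$-dilations. Hence \eqref{eq:lawflag} holds by induction. To obtain \eqref{eq:lawtype}, multiply by \eqref{eq:class}, in which the exponent of $q$ is $\sum_bk_br_{b-1}$. Then use $(-\theta;q)_r=\theta^rq^{\binom r2}(-\theta^{-1};q^{-1})_r$ and $\binom{r_b}2=\binom{r_{b-1}}2+\binom{k_b}2+k_br_{b-1}$.
\end{IEEEproof}

Up to a change of parameters, \eqref{eq:lawtype} is the $q$-multinomial distribution of the first kind of Charalambides \cite{charalambides}; see also \cite{vamvakari}.

\subsection{Asymptotics of invariant sources}\label{sec:asymp}

The coordinates of $K_n$ are nondecreasing, so $L:=\lim_nK_n$ exists in $(\Nn\cup\{\infty\})^m$. Let $\mu$ be its law. The next proposition is the classification of Gnedin and Olshanski \cite{go1,go2}, written in our conventions.

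\begin{proposition}\label{prop:mixture}
For an invariant source, $L$ is almost surely a limit type. If $\mu(\ell)>0$ and $f\in\Fl(n)$ has type $k$, then
\begin{equation}\label{eq:Q}
\Pp(F_n=f\mid L=\ell)=Q_\ell(k):=[k\leq\ell]\prod_{b>a(\ell)}q^{-\ell_br_{b-1}}(q^{-\ell_b};q)_{k_b}.
\end{equation}
\end{proposition}
\begin{IEEEproof}
A short direct proof is given in Appendix~\ref{app:mixture}.
\end{IEEEproof}

If $k\leq\ell$ and $b>a(\ell)$, then $n-|\ell|\leq r_{b-1}\leq n$ and $\beta_\infty\leq(q^{-\ell_b};q)_{k_b}\leq1$. Therefore
\begin{equation}\label{eq:Qbounds}
[k\leq\ell]\,\beta_\infty^m\,q^{-n|\ell|}\leq Q_\ell(k)\leq q^{-|\ell|(n-|\ell|)}.
\end{equation}
Set $D:=|L|$. Almost surely, $K_n=L[n]$ for all large $n$. Consequently, for each limit type $\ell$,
\begin{equation}\label{eq:conv}
[K_n=\ell[n]]\to[L=\ell]\quad\text{almost surely},\qquad \Pp(K_n=\ell[n])\to\mu(\ell).
\end{equation}

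For the $q$-multinomial process, \eqref{eq:lawtype} and \eqref{eq:conv} give
\begin{equation}\label{eq:mu}
\mu(\infty,\ell_2,\dots,\ell_m)=\prod_{b=2}^m\frac{\theta_b^{-\ell_b}q^{-\binom{\ell_b}2}}{\beta_{\ell_b}\,(-\theta_b^{-1};q^{-1})_\infty}.
\end{equation}
Euler's identity $\sum_{d}y^dq^{-\binom d2}/\beta_d=(-y;q^{-1})_\infty$ shows that these masses add up to one, and that $\Ee(y^D)<\infty$ for every $y>0$.

\section{Information theory for flags}

We treat invariant sources first, then sources with limiting proportions, and then memoryless sources. Section~\ref{sec:coding} translates the results into statements about block codes.

\subsection{Typical flags of an invariant source}

Fix an invariant source and $\epsilon\in(0,1)$. Put
\[
\Delta:=\min\{d\in\Nn:\Pp(D\leq d)\geq p_\epsilon\}.
\]
The set $A_n$ of \emph{typical flags} consists of the $f\in\Fl(n)$ whose type satisfies $k\leq\ell$ for some $\ell$ with $\mu(\ell)>0$ and $|\ell|\leq\Delta$. Finally, with $\gamma$ as in \eqref{eq:N}, define
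\begin{equation}\label{eq:C}
C_\epsilon:=\min\Big\{\sum_{|\ell|=\Delta}u_\ell\gamma(\ell)\;:\;0\leq u_\ell\leq1,\ \ \Pp(D<\Delta)+\sum_{|\ell|=\Delta}u_\ell\mu(\ell)\geq p_\epsilon\Big\}.
\end{equation}
The minimum is found by raising the $u_\ell$ to $1$ in decreasing order of $\mu(\ell)/\gamma(\ell)$, until the constraint is met. It is positive because $\Pp(D<\Delta)<p_\epsilon$.

\begin{theorem}\label{thm:main}
For every invariant flag source and every $\epsilon\in(0,1)$, the following statements hold.
\begin{enumerate}
\item $\Pp_n(A_n)\geq1-\epsilon$ for all $n$, and $|A_n|=O(q^{n\Delta})$.
\item If $\mu(\ell)>0$, the flags $f$ of type $k=\ell[n]$ satisfy
\begin{equation}\label{eq:aep}
-\log_q\Pp_n(f)=\frac{n^2}2H_2(k/n)-\log_q\Big(\mu(\ell)\prod_{b>a(\ell)}\beta_{\ell_b}\Big)+o(1).
\end{equation}
The total probability of the flags of $A_n$ that are not of this form tends to zero.
\item There are a real polynomial $\Pi_\epsilon$, of degree $\Delta$ and leading coefficient $C_\epsilon$, and a constant $c$ such that, for all large $n$,
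\begin{equation}\label{eq:main}
-cq^{-n}-cq^{n\Delta}\,\Pp(D>n/2)\;\leq\; s(n,\epsilon)-\Pi_\epsilon(q^n)\;\leq\;1+cq^{-n}.
\end{equation}
\end{enumerate}
In particular, $\log_q s(n,\epsilon)$ and $\log_q|A_n|$ are both $n\Delta+O(1)$, and $s(n,\epsilon)\sim C_\epsilon q^{n\Delta}$ when $\Delta\geq1$.
\end{theorem}

As in \cite{vigneaux}, an optimal set is obtained by taking the most probable messages first. For a general source, however, the probabilities are infinite series and their order is unknown. We show that the limit types of depth greater than $2\Delta$ can be discarded, after which everything is a rational function of $q^n$.

\begin{IEEEproof}
Since $K_n\leq L$, the event $D\leq\Delta$ almost surely implies $F_n\in A_n$. Hence $\Pp_n(A_n)\geq p_\epsilon$. Let $\Lambda$ be the finite set of limit types $\lambda$ such that $\lambda\leq\ell$ for some $\ell$ with $\mu(\ell)>0$ and $|\ell|\leq\Delta$. From now on $n$ is large, and in particular $n>4\Delta+2$. Then $A_n$ is the disjoint union of the classes of type $\lambda[n]$, $\lambda\in\Lambda$, and \eqref{eq:N} completes part~1. Part~2 follows from \eqref{eq:conv} on dividing the probability of a class by its size \eqref{eq:class}. We prove part~3 in four steps.

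\emph{Step 1: truncation.} For a flag $f$ of type $k$, set
\[
\widetilde\Pp_n(f):=\Pp(F_n=f,\ D\leq2\Delta)=\sum_{|\ell|\leq2\Delta}\mu(\ell)Q_\ell(k).
\]
A term with $|\ell|\leq\Delta$ contributes to this sum if and only if $f\in A_n$. By \eqref{eq:Qbounds}, there is $c_1>0$ such that
\begin{equation}\label{eq:gap}
\widetilde\Pp_n(f)\geq c_1q^{-n\Delta}\quad(f\in A_n),\qquad
\widetilde\Pp_n(f)=O(q^{-n(\Delta+1)})\quad(f\notin A_n).
\end{equation}
The function $d(n-d)$ increases on $[0,n/2]$. So \eqref{eq:Qbounds} also gives, for every flag $f$,
\[
\Pp(F_n=f,\ 2\Delta<D\leq n/2)\leq q^{-(2\Delta+1)(n-2\Delta-1)}.
\]
Every set $B$ with $|B|\leq|A_n|=O(q^{n\Delta})$ therefore satisfies
\begin{equation}\label{eq:eta}
0\leq\Pp_n(B)-\widetilde\Pp_n(B)\leq\eta_n:=c_2q^{-n(\Delta+1)}+\Pp(D>n/2),
\end{equation}
for a suitable constant $c_2$.

\emph{Step 2: comparison of the two problems.} For an integer $t\in[0,|A_n|]$, let $G_n(t)$ be the largest $\widetilde\Pp_n$-mass of a set of $t$ flags. Extend $G_n$ to the whole interval by linear interpolation. By \eqref{eq:gap}, the $|A_n|$ heaviest flags are those of $A_n$, and every slope of $G_n$ is at least $c_1q^{-n\Delta}$. Moreover, $G_n(|A_n|)\geq\Pp(D\leq\Delta)\geq p_\epsilon$. So there is a unique $t_n\in(0,|A_n|]$ with $G_n(t_n)=p_\epsilon$.

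Since $\Pp_n\geq\widetilde\Pp_n$, we have $s(n,\epsilon)\leq\lceil t_n\rceil\leq|A_n|$. Applying \eqref{eq:eta} to an optimal set gives $G_n(s(n,\epsilon))\geq p_\epsilon-\eta_n$. The bound on the slopes now yields
\begin{equation}\label{eq:sandwich}
t_n-c_1^{-1}q^{n\Delta}\eta_n\leq s(n,\epsilon)\leq t_n+1.
\end{equation}

\emph{Step 3: rationality.} Let $\lambda\in\Lambda$ and $|\ell|\leq2\Delta$. As $n-|\lambda|>2\Delta$, the condition $\lambda[n]\leq\ell$ is equivalent to $\lambda\leq\ell$, and it forces $a(\lambda)=a(\ell)$. For $b>a(\lambda)$, the type $\lambda[n]$ has $r_{b-1}=n-\sum_{j\geq b}\lambda_j$. By \eqref{eq:Q}, $Q_\ell(\lambda[n])$ is thus a constant multiple of $q^{-n|\ell|}$. It follows that $\widetilde\Pp_n$ takes the value $w_\lambda(q^n)$ on the class of type $\lambda[n]$, where $w_\lambda(x)$ is a fixed polynomial in $1/x$.

A real rational function is either identically zero or of constant sign for large $x$. We can therefore number the elements of $\Lambda$ so that $w_1(x)\geq w_2(x)\geq\cdots>0$ for all large $x$. For the same reason, the first index $j$ such that $\sum_{i\leq j}N_iw_i\geq p_\epsilon$ at $x=q^n$ is eventually independent of $n$. Then $t_n=R(q^n)$, where
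\begin{equation}\label{eq:R}
R:=\sum_{i<j}N_i+\frac{p_\epsilon-\sum_{i<j}N_iw_i}{w_j}.
\end{equation}
Let $\Pi_\epsilon$ be the polynomial part of the rational function $R$, so that $R(x)=\Pi_\epsilon(x)+O(1/x)$. With this choice, \eqref{eq:sandwich} gives \eqref{eq:main}.

\emph{Step 4: the leading term.} It remains to show that $q^{-n\Delta}t_n\to C_\epsilon$. By construction,
\begin{equation}\label{eq:LP}
t_n=\min\Big\{\sum_{\lambda\in\Lambda} u_\lambda N_\lambda(q^n)\;:\;u\in[0,1]^\Lambda,\ \sum_{\lambda\in\Lambda} u_\lambda N_\lambda(q^n)w_\lambda(q^n)\geq p_\epsilon\Big\}.
\end{equation}
Here $N_\lambda(q^n)w_\lambda(q^n)=\Pp(K_n=\lambda[n],D\leq2\Delta)\to\mu(\lambda)$ by \eqref{eq:conv}, and $q^{-n\Delta}N_\lambda(q^n)\to\gamma(\lambda)[\,|\lambda|=\Delta\,]$ by \eqref{eq:N}. Any accumulation point of minimizers of \eqref{eq:LP}, extended by zero outside $\Lambda$, thus satisfies the constraint in \eqref{eq:C}. This proves that $\liminf q^{-n\Delta}t_n\geq C_\epsilon$.

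Conversely, let $u$ be a minimizer of \eqref{eq:C} and let $\delta>0$. For $\lambda\in\Lambda$, put $u'_\lambda:=1$ if $|\lambda|<\Delta$, and $u'_\lambda:=\min(1,u_\lambda+\delta)$ if $|\lambda|=\Delta$. If $u'$ is identically $1$, it satisfies the constraint in \eqref{eq:LP}, because $\widetilde\Pp_n(A_n)\geq p_\epsilon$. Otherwise $u'_\lambda>u_\lambda$ for some $\lambda\in\Lambda$ of depth $\Delta$. Such a $\lambda$ has $\mu(\lambda)>0$, by the definition of $\Lambda$. Hence $\sum_\lambda u'_\lambda\mu(\lambda)>p_\epsilon$, and $u'$ again satisfies the constraint for large $n$. In both cases $\limsup q^{-n\Delta}t_n\leq C_\epsilon+O(\delta)$, and we let $\delta\to0$.

The final assertions follow from \eqref{eq:main}, from $\Pp(D>n/2)\to0$, and from $1\leq s(n,\epsilon)\leq|A_n|$.
\end{IEEEproof}

\begin{corollary}\label{cor}
If $\Ee(y^D)<\infty$ for every $y>0$, as for the $q$-multinomial process, then for every $\epsilon\in(0,1)$
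\begin{equation}
\big|s(n,\epsilon)-\Pi_\epsilon(q^n)-\tfrac12\big|\leq\tfrac12+O(q^{-n}).
\end{equation}
For the Grassmannian process, $A_n$ is the set of subspaces of codimension at most $\Delta$, and
\begin{equation}\label{eq:Cgrass}
C_\epsilon=\big(p_\epsilon-\Pp(D<\Delta)\big)\,\theta^\Delta q^{-\Delta(\Delta+1)/2}\,(-\theta^{-1};q^{-1})_\infty.
\end{equation}
\end{corollary}
\begin{IEEEproof}
Markov's inequality gives $\Pp(D>n/2)=O(q^{-n(\Delta+1)})$. For the Grassmannian process, $\mu$ charges exactly the limit types $(\infty,d)$, and $\gamma(\infty,d)=q^{-d^2}/\beta_d$. Formula \eqref{eq:Cgrass} follows from \eqref{eq:mu} and \eqref{eq:C}.
\end{IEEEproof}

\begin{remark}
For the Grassmannian process, the probability of the subspaces of codimension less than $\Delta$ tends to $\Pp(D<\Delta)<p_\epsilon$. So $A_n$ is eventually the typical set of \cite[Th.~2]{vigneaux}, and all the conclusions of that theorem hold without its continuity hypothesis.
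\end{remark}

\begin{remark}
Some dependence on the tail of $D$ is needed in \eqref{eq:main}. Suppose that $m=2$, $L=(\infty,D)$ and $\Delta\geq1$. By \eqref{eq:Q}, the zero subspace has probability at least $\beta_\infty\Pp(D\geq n)$. If this tail decays slowly, that single message can replace a number of typical subspaces of order $q^{n\Delta}\Pp(D\geq n)$.
\end{remark}

\subsection{Sources with limiting proportions}

For an invariant source, $K_n/n$ tends to a vertex of the simplex. We now allow any limit. The hypothesis of the next theorem holds, with almost sure convergence, whenever the letters are stationary and ergodic.

\begin{theorem}\label{thm:half}
Let $\{F_n\}$ be a flag source such that $K_n/n$ converges in probability to a law $P$, and let $\epsilon\in(0,1)$.
\begin{enumerate}
\item $\limsup_n n^{-2}\log_q s(n,\epsilon)\leq H_2(P)/4$.
\item If the source has uniform dilations, then $n^{-2}\log_q s(n,\epsilon)\to H_2(P)/4$, and $I_n/n^2\to H_2(P)/4$ in probability. The last convergence is almost sure if that of $K_n/n$ is.
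\end{enumerate}
\end{theorem}
\begin{IEEEproof}
Put $h:=H_2(P)/4$ and fix $\delta>0$. By bounded convergence, $\Ee\|K_j-jP\|_1=o(j)$. Lemma~\ref{lem:inv} then gives $\inv(X_1,\dots,X_n)/n^2\to h$ in mean. It gives almost sure convergence if $K_n/n\to P$ almost surely. Hence the flags whose word has at most $(h+\delta)n^2$ inversions have total probability tending to one. By \eqref{eq:cell}, there are at most $m^nq^{(h+\delta)n^2}$ of them, which proves part~1.

There are $m^n$ words, so $\Pp(J_n>n\log_qm+n)\leq q^{-n}$. By the Borel--Cantelli lemma, $J_n/n^2\to0$ almost surely, and \eqref{eq:info} gives the convergence of $I_n/n^2$. For large $n$, a set of probability at least $p_\epsilon$ thus has mass at least $p_\epsilon/2$ on flags with $\Pp_n(f)\leq q^{-(h-\delta)n^2}$. It must contain at least $\frac12p_\epsilon q^{(h-\delta)n^2}$ flags.
\end{IEEEproof}

\subsection{Memoryless sources}

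Consider a memoryless source with law $P$, where all $p_a>0$. Put $S_j:=\sum_ap_a^j$ and
\begin{equation}
\sigma^2:=\frac{1-S_3}{36}+\frac{S_3-S_2^2}4,\qquad
\tau:=\frac{8S_2S_3-3S_4-5S_2^3}8.
\end{equation}
We have $\sigma>0$, since $S_2^2\leq S_3<1$. Let $\kappa_j$ be the $j$-th cumulant of
\[
I_n=\sum_{i<i'}[X_i>X_{i'}]-\sum_i\log_qp_{X_i},
\]
and let $\rho_j:=\kappa_j/\kappa_2^{j/2}$.

The asymptotic normality of the number of inversions of a random word is known; see \cite{cjz,bk,janson} for fixed letter counts and for uniform letters. To find $s(n,\epsilon)$ up to a bounded factor, we need the quantiles of $I_n$ up to a bounded error. This requires an approximation of its law to order $n^{-3/2}$.

\begin{proposition}\label{prop:edge}
Each $\kappa_j$ is a polynomial in $n$ of degree at most $j+1$, and
\begin{equation}\label{eq:cumulants}
\kappa_1=\frac{n(n-1)}4H_2(P)+\frac{nH_1(P)}{\ln q},\qquad
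\kappa_2=\sigma^2n^3+O(n^2),\qquad \kappa_3=\tau n^4+O(n^3).
\end{equation}
Moreover, with $\Phi_n:=\Phi-\frac{\rho_3}6\Phi^{(3)}+\frac{\rho_4}{24}\Phi^{(4)}+\frac{\rho_3^2}{72}\Phi^{(6)}$,
\begin{equation}\label{eq:edge}
\sup_x\big|\Pp(I_n\leq\kappa_1+x\sqrt{\kappa_2})-\Phi_n(x)\big|=O(n^{-3/2}).
\end{equation}
\end{proposition}
\begin{IEEEproof}
The proof occupies Appendix~\ref{app:edge}.
\end{IEEEproof}

\begin{theorem}\label{thm:memoryless}
For a memoryless source with all $p_a>0$, let $\epsilon\in(0,1)$ and $z:=\Phi^{-1}(1-\epsilon)$. Then
\begin{multline}\label{eq:strassen}
\log_qs(n,\epsilon)=\frac{H_2(P)}4\,n^2+\sigma z\,n^{3/2}
+\Big(\frac{H_1(P)}{\ln q}-\frac{H_2(P)}4+\frac{\tau(z^2-1)}{6\sigma^2}\Big)n\\
+\omega\sqrt n-\frac32\log_qn+O(1).
\end{multline}
The constant $\omega$ is the coefficient of $\sqrt n$ in the expansion of $y_n:=\kappa_1+x_n\sqrt{\kappa_2}$, where
\begin{equation}\label{eq:CF}
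x_n:=z+\frac{\rho_3}6(z^2-1)+\frac{\rho_4}{24}(z^3-3z)-\frac{\rho_3^2}{36}(2z^3-5z).
\end{equation}
\end{theorem}
\begin{IEEEproof}
We have $\rho_3=O(n^{-1/2})$ and $\rho_4=O(n^{-1})$. Formula \eqref{eq:CF} is the usual Cornish--Fisher inversion: in the Taylor expansion of $\Phi_n(x_n)$ around $z$, the terms in $\rho_3$, $\rho_4$ and $\rho_3^2$ cancel, leaving $\Phi_n(x_n)=p_\epsilon+O(n^{-3/2})$. Also $x_n\to z$, $\Phi_n'\to\Phi'$ uniformly, and $\sqrt{\kappa_2}\sim\sigma n^{3/2}$. By \eqref{eq:edge}, there is a constant $c$ such that, for large $n$,
\begin{gather}
\Pp(I_n\leq y_n+c)\geq p_\epsilon,\qquad \Pp(I_n\leq y_n-c)\leq p_\epsilon-n^{-3/2},\label{eq:quant}\\
\sup_y\Pp(y-1<I_n\leq y)\leq cn^{-3/2}.\label{eq:local}
\end{gather}

We pass from quantiles to cardinalities as in the case of words \cite{strassen,kv}. By \eqref{eq:quant}, the flags with $\Pp_n(f)\geq q^{-y_n-c}$ have total probability at least $p_\epsilon$. By \eqref{eq:local}, their number is
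\[
\Ee\big(q^{I_n}[I_n\leq y_n+c]\big)\leq\sum_{j\geq0}q^{y_n+c-j}\,cn^{-3/2}=O(q^{y_n}n^{-3/2}).
\]
In the other direction, \eqref{eq:quant} shows that any set of probability at least $p_\epsilon$ has mass at least $n^{-3/2}$ on flags with $\Pp_n(f)<q^{-y_n+c}$. So it has at least $q^{y_n-c}n^{-3/2}$ elements. Therefore
\[
\log_qs(n,\epsilon)=y_n-\tfrac32\log_qn+O(1).
\]

Finally, we expand $y_n$, using that the cumulants are polynomials. We have $\rho_3\sqrt{\kappa_2}=\tau n/\sigma^2+O(1)$. Each of $\sqrt{\kappa_2}-\sigma n^{3/2}$, $\rho_4\sqrt{\kappa_2}$ and $\rho_3^2\sqrt{\kappa_2}$ is a constant multiple of $\sqrt n$, up to $O(n^{-1/2})$. This gives \eqref{eq:strassen}.
\end{IEEEproof}

\subsection{Coding}\label{sec:coding}

A block code of length $t$ consists of an encoder $\Fl(n)\to\Ff_q^t$ and a decoder $\Ff_q^t\to\Fl(n)$. It recovers at most $q^t$ flags, and it can be designed to recover any given set of at most $q^t$ flags. The least length compatible with an error probability at most $\epsilon$ is therefore
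\[
k^*(n,\epsilon)=\lceil\log_qs(n,\epsilon)\rceil.
\]
For invariant sources, Theorem~\ref{thm:main} gives $k^*(n,\epsilon)=n\Delta+O(1)$. If $\Delta\geq1$ and $\log_qC_\epsilon$ is not an integer, it gives the exact value $n\Delta+\lceil\log_qC_\epsilon\rceil$ for large $n$. For memoryless sources, $k^*(n,\epsilon)$ has the expansion \eqref{eq:strassen}.

The scale $n^2$ also appears for the $q$-multinomial process, if the error is required to vanish fast enough.

\begin{proposition}
Let $0<y\leq1/m$ and $\epsilon_n:=q^{-(m-1)y^2n^2/2}$. The $q$-multinomial process satisfies
\begin{equation}
\lim_n\frac{2k^*(n,\epsilon_n)}{n^2}=H_2\big(1-(m-1)y,\,y,\dots,y\big).
\end{equation}
\end{proposition}
\begin{IEEEproof}
Put $E(P):=\sum_{b\geq2}p_b^2$ and $E_0:=(m-1)y^2$, and let $0<\delta<E_0$. By \eqref{eq:lawtype}, $\log_q\Pp(K_n=k)=-\frac{n^2}2E(k/n)+O(n)$ uniformly in $k$. There are at most $(n+1)^m$ classes. For large $n$, those with $E(k/n)>E_0+\delta$ have total probability less than $\epsilon_n$ and can be discarded. A class with $E(k/n)\leq E_0-\delta$ has probability greater than $2\epsilon_n$, so at least half of its flags must be recovered. By \eqref{eq:class} and continuity, the limit exists and equals $\max\{H_2(P):E(P)\leq E_0\}$.

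Replacing $p_2,\dots,p_m$ by their average $t$ neither increases $E$ nor decreases $H_2$. The constraint becomes $t\leq y$, and $H_2(1-(m-1)t,t,\dots,t)$ increases on $[0,1/m]$.
\end{IEEEproof}

\section{Further remarks}

Theorem~\ref{thm:half} bears on the problem of prescribed marginals raised in \cite{lsv}. Suppose that $H_2(P)>0$. A class of type $nP+o(n)$ has $q^{n^2H_2(P)/2+o(n^2)}$ elements, whereas a source with these types concentrates on at most $q^{n^2H_2(P)/4+o(n^2)}$ flags. Hence no flag source has marginals that approach, in total variation, the uniform laws on such classes. The obstruction comes from the condition $F_{n+1}\cap\Ff_q^n=F_n$, and it does not apply to models that give up this condition.

Some hypothesis on the types is needed for the factor $1/4$. For $m=2$, concatenate balanced blocks $2\cdots21\cdots1$ of rapidly increasing lengths. The resulting word satisfies $\limsup_n\inv(x_1,\dots,x_n)/n^2=1/4$, which is twice the largest value of $H_2/4$.

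We have not treated the isotropic flags of \cite{lsv}. It would be interesting to know whether the polynomial law of Theorem~\ref{thm:main} has an analog for the symplectic and orthogonal groups.

\appendices

\section{Proof of Proposition \ref{prop:mixture}}\label{app:mixture}

We use a linear version of the comparison between sampling with and without replacement, by which Diaconis and Freedman \cite{df} proved de Finetti's theorem.

For $\lambda\in(\Nn\cup\{\infty\})^m$, define a source $F^\lambda$ as follows. For each $b\in\llbracket2,m\rrbracket$, take a family of $\lambda_b$ linear forms on $\bigcup_n\Ff_q^n$, all coefficients being independent and uniform. Starting from $v_m=\Ff_q^n$, let $v_{b-1}$ be the common kernel in $v_b$ of the $b$-th family. This kernel equals a given subspace exactly when the forms vanish on it and define an injective map on the quotient. Thus, for $f$ of type $k$,
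\[
\Pp(F_n^\lambda=f)=\Psi_k(\lambda):=\prod_{b=2}^m(q^{-\lambda_b})^{r_{b-1}}\,(q^{-\lambda_b};q)_{k_b},
\]
with the conventions $q^{-\infty}=0$ and $0^0=1$. This is a polynomial in the numbers $q^{-\lambda_b}$.

Suppose that $\lambda$ is a type whose coordinates add up to $N\geq n$. Then $F_n^\lambda$ is distributed as the preimage of the coordinate flag of type $\lambda$ under a uniform linear map $\Ff_q^n\to\Ff_q^N$. This map is injective with probability at least $1-q^{n-N}$. Conditioned on being injective, it is distributed as the restriction of a uniform element of $GL_N(\Ff_q)$. The preimage is then the intersection of $\Ff_q^n$ with a uniform flag of type $\lambda$. For an invariant source, $F_N$ is uniform given $K_N$, so
\[
|\Pp_n(f)-\Ee\,\Psi_k(K_N)|\leq q^{n-N}.
\]
Letting $N\to\infty$ gives $\Pp_n(f)=\Ee\,\Psi_k(L)$. Since $F_n$ determines the earlier flags, the law of the whole source is the mixture of the laws of the $F^\lambda$, with $\lambda$ distributed as $L$.

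Every value $\lambda$ of $L$ has an infinite coordinate. Let $a$ be the position of the last one, and let $\bar\lambda$ be the limit type obtained by setting the earlier coordinates to zero. If $a\geq2$, the factor of index $a$ in $\Psi_k(\lambda)$ is $[r_{a-1}=0]$, and the earlier factors equal $1$ when $r_{a-1}=0$. A factor of index $b>a$ vanishes if $k_b>\lambda_b$. Hence $\Psi_k(\lambda)=Q_{\bar\lambda}(k)$.

Almost surely, $v_{a-1}=0$, and the finitely many forms of index $b>a$ are linearly independent on $\Ff_q^n$ for large $n$. So the type of $F^\lambda_n$ converges to $\bar\lambda$. In the mixture, the limit of the types is therefore a limit type, and the conditional law of $F_n$ given that this limit equals $\ell$ is given by $Q_\ell$. \hfill\IEEEQED

\section{Proof of Proposition \ref{prop:edge}}\label{app:edge}

The cumulants control the characteristic function of $I_n$ only for $|t|=O(1/n)$. We begin with a bound beyond that range.

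\begin{lemma}\label{lem:char}
For every $c_0>0$ there are $t_0,c>0$ such that, for large $n$,
\[
|\Ee\,\e^{\ii tI_n}|\leq \e^{-cn}\qquad\text{whenever } c_0/n\leq|t|\leq t_0.
\]
\end{lemma}
\begin{IEEEproof}
For $i\leq n/2$ write $i':=n+1-i$. Condition on the unordered pairs of letters $\{X_i,X_{i'}\}$, and on the middle letter if $n$ is odd. This fixes $K_n$, and the orders within the pairs are independent and uniform. Let $T:=\sum_{i<j}\sgn(X_i-X_j)$. The difference $I_n-T/2$ is a function of $K_n$. Moreover, $T=\sum_{i\leq n/2}T_i$, where
\[
T_i:=\sgn(X_i-X_{i'})+\sum_{i<j<i'}\big(\sgn(X_i-X_j)-\sgn(X_{i'}-X_j)\big).
\]
Exchanging $X_i$ and $X_{i'}$ changes the sign of $T_i$. It leaves the other terms $T_j$ unchanged, because the pairs are nested. So the $|T_i|$ are fixed by the conditioning, and the conditional characteristic function of $I_n$ has modulus
\begin{equation}\label{eq:cos}
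\prod_{i\leq n/2}|\cos(t|T_i|/2)|.
\end{equation}

If $\{X_i,X_{i'}\}=\{1,2\}$, then $|T_i|=1+|\{j:i<j<i',\ X_j\leq2\}|$. For different pairs of this kind, these numbers are distinct elements of $\llbracket1,n\rrbracket$. Put $\alpha:=p_1p_2/2$. By Hoeffding's inequality, there are at least $\alpha n$ such pairs, outside an event of exponentially small probability.

Let $0<\delta<1$. The number of $w\in\llbracket1,n\rrbracket$ such that $tw/2$ lies within $\delta$ of a multiple of $\pi$ is at most
\[
\Big(\frac{n|t|}{2\pi}+2\Big)\Big(\frac{4\delta}{|t|}+1\Big)\leq n\Big(\delta+t_0+\frac{8\delta}{c_0}\Big)+2.
\]
Choose $\delta$ and $t_0$ so small that this is at most $\alpha n/2$ for large $n$. Outside the exceptional event, \eqref{eq:cos} is then at most $(\cos\delta)^{\alpha n/2}$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition \ref{prop:edge}]
\emph{Size of the cumulants.} We use a theorem of F\'eray, M\'eliot and Nikeghbali \cite[Ch.~9]{fmn}. Consider $N$ random variables bounded in absolute value by $A$, indexed by the vertices of a graph whose degrees are less than $g$. Assume that any two disjoint sets of vertices with no edge between them index independent families. Then the $j$-th cumulant of the sum has absolute value at most $2^{j-1}j^{j-2}Ng^{j-1}A^j$.

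We join two summands of $I_n$ when they involve a common position. We can take $N\leq n^2$ and $g=2n$, so that, for some constant $C$,
\begin{equation}\label{eq:cumbound}
|\kappa_j|\leq j!\,C^jn^{j+1}\qquad(j,n\geq1).
\end{equation}
A joint cumulant of $j$ summands depends only on the relative order of the positions involved. By multilinearity, $\kappa_j$ is a linear combination of $\binom n1,\dots,\binom n{2j}$ with fixed coefficients. It is thus a polynomial, of degree at most $j+1$ by \eqref{eq:cumbound}.

\emph{Leading coefficients.} The value of $\kappa_1$ follows from $\Pp(X_1>X_2)=H_2(P)/2$. Given $K_n=k$, the word is uniform among those with letter counts $k$. Its number of inversions has a symmetric law, by reversal of the word. Its mean and variance are \cite{cjz}
\[
\frac14\Big(n^2-\sum_ak_a^2\Big)\qquad\text{and}\qquad
\frac1{36}\Big(n^3-\sum_ak_a^3\Big)+\frac1{24}\Big(n^2-\sum_ak_a^2\Big).
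\]
Let $M$ and $V$ be the conditional mean and variance of $I_n$ given $K_n$. The conditional third cumulant vanishes, so
\begin{equation}\label{eq:total}
\kappa_2=\Ee V+\Var M,\qquad \kappa_3=\Ee(M-\Ee M)^3+3\Cov(M,V).
\end{equation}

Put $Y:=K_n-nP$, $U:=\sum_ap_aY_a$ and $U':=\sum_ap_a^2Y_a$. The vector $Y$ is a sum of $n$ independent, bounded and centered vectors, so it is $O(\sqrt n)$ in every $L^r$ with $r<\infty$. With remainders measured in these norms, and deterministic terms $M_0$ and $V_0$,
\[
M=M_0-\frac n2U-\frac14\sum_aY_a^2+O(\sqrt n),\qquad V=V_0-\frac{n^2}{12}U'+O(n^2).
\]
The moments that we need are
\begin{gather*}
\Var U=n(S_3-S_2^2),\qquad \Ee U^3=n(S_4-3S_2S_3+2S_2^3),\qquad \Cov(U,U')=n(S_4-S_2S_3),\\
\Cov(U^2,Y_a^2)=2\Cov(U,Y_a)^2+O(n)=2n^2p_a^2(p_a-S_2)^2+O(n).
\end{gather*}
Since $\Ee V\sim n^3(1-S_3)/36$, we get $\kappa_2\sim\sigma^2n^3$. Up to $O(n^{7/2})$, we also have
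\begin{align*}
\Ee(M-\Ee M)^3&=-\frac{n^3}8\Ee U^3-\frac{3n^2}{16}\sum_a\Cov(U^2,Y_a^2)=-\frac{n^4}8(4S_4-9S_2S_3+5S_2^3),\\
3\Cov(M,V)&=\frac{n^4}8(S_4-S_2S_3).
\end{align*}
By \eqref{eq:total}, $\kappa_3=\tau n^4+O(n^{7/2})$. As the cumulants are polynomials, \eqref{eq:cumulants} follows.

\emph{The expansion.} Let $\varphi_n$ be the characteristic function of $(I_n-\kappa_1)/\sqrt{\kappa_2}$. By \eqref{eq:cumbound}, $|\rho_j|\leq j!\,C_1^jn^{1-j/2}$ for some $C_1$. Hence there is $c_1>0$ such that, for $|t|\leq c_1\sqrt n$,
\[
\varphi_n(t)=\e^{-t^2/2+h(t)},\qquad h(t):=\sum_{j\geq3}\rho_j\frac{(\ii t)^j}{j!},\qquad |h(t)|\leq\frac{2C_1^3|t|^3}{\sqrt n}\leq\frac{t^2}4.
\]
The Fourier transform of $\Phi_n'$ is
\[
\psi_n(t)=\e^{-t^2/2}\Big(1+\frac{\rho_3}6(\ii t)^3+\frac{\rho_4}{24}(\ii t)^4+\frac{\rho_3^2}{72}(\ii t)^6\Big).
\]
The last bracket differs from $1+h+h^2/2$ by $O(n^{-3/2}(|t|^5+|t|^7))$. Also $|\e^h-1-h-h^2/2|\leq|h|^3\e^{|h|}$. Thus
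\begin{equation}\label{eq:small}
|\varphi_n(t)-\psi_n(t)|=O\big(n^{-3/2}(|t|^5+|t|^9)\,\e^{-t^2/4}\big)\qquad(|t|\leq c_1\sqrt n).
\end{equation}

Apply Lemma~\ref{lem:char} with $c_0:=c_1/(2\sigma)$, and set $W:=t_0\sqrt{\kappa_2}$. For $c_1\sqrt n\leq|t|\leq W$, both $\varphi_n(t)$ and $\psi_n(t)$ are exponentially small in $n$. Esseen's smoothing inequality \cite[Sec.~XVI.3]{feller} bounds the left-hand side of \eqref{eq:edge} by
\[
\frac1\pi\int_{-W}^{W}\frac{|\varphi_n(t)-\psi_n(t)|}{|t|}\,\mathrm dt+\frac{24\sup|\Phi_n'|}{\pi W}.
\]
The integral is $O(n^{-3/2})$ by \eqref{eq:small} and the exponential bounds. So is the second term, because $W\sim t_0\sigma n^{3/2}$.
\end{IEEEproof}

\end{document}
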